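\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ii}{{\bf i}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\cA}{{\it c}\mathscr{A}}
\newcommand{\ccA}{\overline{{\it c}\mathscr{A}}}
\newcommand{\pls}{\mathscr{P}^{\infty}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\demph}[1]{{\sl #1}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\adj}{adj}
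\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\pr}{pr}

\title[Coamoebas of linear spaces]{Coamoebas of linear spaces and argument fibers of discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We describe the closed coamoeba of an arbitrary linear space, solving a problem of Nisse and Sottile.
 We give its complement, its equations and inequalities, and its boundary, compute its volume from the matroid,
 and show that it is homotopy equivalent to the hyperplane complement.
 We also prove their conjecture that the closed coamoeba of a reduced discriminant in dimension $d\geq 3$ is its
 phase limit set, for every configuration that is not the vertex set of a $(d{-}2)$-neighborly polytope.
\end{abstract}

\maketitle

\section*{Introduction}

The coamoeba of a subvariety of a complex torus records the arguments of its points.
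It is semialgebraic, but few coamoebas are known explicitly.
Among linear spaces, Nisse and Sottile described the coamoebas of lines~\cite{NS13} and hyperplanes~\cite{NSna}.
Nisse and Passare~\cite{NiP} studied generic linear spaces, computing the dimension of the coamoeba and, in the
half-dimensional case, its volume (see also~\cite{MN,Mik,Nis}).
Draisma, Eggleston, Pendavingh, Rau, and Yuen~\cite{DEPRY} found the dimension for every linear space.
Nisse and Sottile asked for semialgebraic descriptions of coamoebas in~\cite{NS22}.
In~\cite{NS24} they expressed the phase limit set of a linear space through the coamoebas of its minors, and left
open the description of the coamoeba itself.

We describe the closed coamoeba of every linear space $V\subset\CC^n$.
Its complement is the set of arguments of the orthogonal space $V^\perp$, thickened by an open cube
(Theorem~\ref{Th:alternative}).
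Up to the signs of the coordinates it is exactly the zero set of a list of determinants indexed by the matroid
(Theorem~\ref{Th:equations}), and explicit inequalities select the signs (Theorems~\ref{Th:formula} and~\ref{Th:rigid}).
We identify the walls that bound it (Theorem~\ref{Th:boundary}) and determine when it is polyhedral
(Theorem~\ref{Th:polyhedral}).
Its volume is a power of $\pi$ times an integer, which we compute from the matroid (Theorem~\ref{Th:volume}).

The closed coamoeba may have only about half the dimension of the hyperplane complement $V\cap(\CC^\times)^n$.
Nevertheless, the argument map between them is always a homotopy equivalence (Theorem~\ref{Th:homotopy}).
This was known for hyperplanes~\cite{KZ} and, in the language of configuration spaces, for braid
arrangements~\cite{Sin}.
It follows that the matroid determines the cohomology ring of the closed coamoeba, but not its fundamental group.

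These results come from one observation: the points of $V$ with arguments in a small box form a convex set.
We combine it with several ideas from elsewhere.
Lopsidedness for coamoebas is due to Forsg{\aa}rd and Johansson~\cite{FJ}, and convexity arguments of this kind are
used for ray patterns of matrices~\cite{GG}.
Reducing arguments modulo $\pi$ is Mikhalkin's device~\cite{Mik}, and counting by changes of sign goes back to
Wendel~\cite{Wen}.
The Zariski closure of the coamoeba modulo $\pi$ is the Schubert variety of the pair $(V,\overline V)$ of Berget and
Fink~\cite{BF}, and for graphs our determinants correspond to Martin's tree polynomials~\cite{Mar}.
Our concern is which of their real zeroes are limits of arguments.

The coamoeba of a reduced $A$-discriminant in dimension $d=2$ was described in~\cite{NP,PS}.
For $d\geq3$, Nisse and Sottile conjectured that its closure equals its phase limit set~\cite[Conjecture~4.1]{NS24}.
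We prove this, in the stronger form that all components of all fibers of the argument map are unbounded, unless $A$ is
the vertex set of a $(d{-}2)$-neighborly polytope and any two of its circuits meet (Corollary~\ref{C:conjecture}).
We do not settle the conjecture for those remaining configurations.
For them the stronger form can fail (Example~\ref{Ex:compact}).

Section~\ref{S:convexity} treats the complement and the homotopy type of the closed coamoeba of a linear space.
Section~\ref{S:linear} gives its equations, inequalities, boundary, and volume.
Section~\ref{S:discriminant}, which is independent of the others, concerns discriminants.

\section{Coamoebas and convexity}\label{S:convexity}

Write $\ii=\sqrt{-1}$, let $\TT\subset\CC$ be the unit circle, and let $E$ be a set with $n\geq1$ elements.
The map $\Arg\colon(\CC^\times)^E\to\TT^E$ sends $z$ to $(z_j/|z_j| \mid j\in E)$.
Throughout, $V\subset\CC^E$ is a linear subspace of dimension $d$ that lies in no coordinate hyperplane, and
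$V^\circ:=V\cap(\CC^\times)^E$ is its \demph{hyperplane complement}.
Its \demph{coamoeba} is $\cA(V):=\Arg(V^\circ)$, whose closure is the \demph{closed coamoeba} $\ccA(V)$.
Let $V^\perp$ be the Hermitian orthogonal complement of $V$.

For $S\subset E$, let $V|S$ be the projection of $V$ to $\CC^S$, and let $V/S\subset\CC^{E\sm S}$ be the kernel of
this projection.
The \demph{matroid} $M$ of $V$ has rank function $r(S):=\dim V|S$, and its flats are the zero sets of vectors in $V$.
If $J$ is a basis of a flat $F$, then a linear form on $V$ that vanishes on $V/F$ is a combination of the coordinates
in $J$. Thus
\begin{equation}\label{Eq:extend}
  \mbox{every vector in $(V/F)^\perp$ extends to a vector in $V^\perp$ that vanishes on $F\sm J$.}
\end{equation}

A flag of flats $\calF\colon E=F_0\supsetneq F_1\supsetneq\dotsb\supsetneq F_k=\emptyset$ of \demph{length} $k$ has
\demph{factors} $V_i:=(V|F_{i-1})/F_i$.
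Set $V_\calF:=V_1\oplus\dotsb\oplus V_k\subset\CC^E$.
We call $\ccA(V_\calF)=\prod_i\ccA(V_i)$ the \demph{stratum} of $\calF$.

\begin{proposition}[{\cite[Theorem~2.3 and Corollary~2.4]{NS24}}]\label{P:flags}
 The closed coamoeba $\ccA(V)$ is the union of the coamoebas $\cA(V_\calF)$ over all flags of flats.
 The phase limit set $\pls(V)$ is the union over the flags of length at least two.
\end{proposition}

The next result was proved for amoebas, which have the same dimension as coamoebas \cite[Proposition~1.1]{NS24}.

\begin{proposition}[{\cite{DEPRY}}]\label{P:dimension}
 The dimension of $\cA(V|S)$ is the minimum of $\sum_i(2r(P_i)-1)$ over all partitions of $S$ into nonempty sets
 $P_i$.
 As a function of $S$, this is the rank function of a matroid $M'$ on $E$.
\end{proposition}

Thus $I$ is independent in $M'$ when $|S|\leq 2r(S)-1$ for all nonempty $S\subset I$, and a circuit $K$ of $M'$ has
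$|K|=2r(K)$.
We speak of \demph{Laman bases} and \demph{Laman circuits}.
Set $\delta:=\dim\cA(V)$, and call $V$ \demph{rigid} if $\delta$ has its largest possible value, $2d-1$.

\begin{example}\label{Ex:graph}
 An oriented graph with edge set $E$ gives the space $V$ of edge vectors of its straight-line drawings in the plane
 $\CC$.
 Then $\cA(V)$ consists of the realizable assignments of directions to the edges.
 Here $M'$ is the planar rigidity matroid, which explains our terminology.\hfill$\diamond$
\end{example}

For $t\in\TT^E$ and $j\in E$, define real linear forms on $V$ by
\[
   p^t_j(y)\ :=\ \re(\overline{t_j}\,y_j)\qquad\mbox{and}\qquad q^t_j(y)\ :=\ \im(\overline{t_j}\,y_j)\,.
\]
Let $V_t\subset V$ be the real subspace where all $q_j^t$ vanish, and $V_t^+\subset V_t$ the pointed cone where all
$p^t_j\geq0$.
We use the same notation for minors of $V$, ignoring the extra coordinates of $t$.
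The fiber of $\Arg\colon V^\circ\to\TT^E$ over $t$ is the subset of $V_t$ where all $p^t_j>0$.
At a point $y$ of this fiber, the differential of $\Arg$ is $(q^t_j/|y_j|\mid j\in E)$, with kernel $V_t$.
As $V^\circ$ is connected, this differential has its maximal rank $\delta$ on a dense open set.
Hence $\ccA(V)$ has pure dimension $\delta$.
A \demph{general} point of $\cA(V)$ is one outside some semialgebraic set of smaller dimension.

Give $\TT^E$ the metric $\dist(s,t):=\max_j|s_j-t_j|$.
For $0<\epsilon<1$, the set
\[
   \Sigma_\epsilon(t)\ :=\ \{z\in(\CC^\times)^E\mid \dist(\Arg z,t)<\epsilon\}
\]
is a product of open sectors of angle less than $\pi$, and so it is convex.

\subsection{The complement}

\begin{theorem}\label{Th:alternative}
 For $t\in\TT^E$, the following are equivalent.
 \begin{enumerate}
  \item $t\notin\ccA(V)$.
  \item There is a nonzero $w\in V^\perp$ such that $\re(\overline{t_j}\,w_j)>0$ whenever $w_j\neq0$.
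  \item There is a nonempty flat $F$ with $(V|F)^+_t=\{0\}$.
 \end{enumerate}
\end{theorem}

\begin{proof}
 Assume (1), so that $V$ misses some $\Sigma_\epsilon(t)$.
 Then there is a real linear form $z\mapsto\re\sum_j\overline{z_j}w_j$ that vanishes on $V$ and is positive on
 $\Sigma_\epsilon(t)$.
 As $V$ is a complex subspace, $w\in V^\perp$.
 Scaling the coordinates separately shows that $\re(\overline{z_j}w_j)\geq0$ on the $j$th sector.
 This sector is a neighborhood of $t_j$, which gives (2).

 Assume (2), and let $F$ be the flat spanned by the support of $w$.
 For $y\in(V|F)^+_t$,
 \[
    0\ =\ \re\sum_{j\in F}\overline{y_j}\,w_j\ =\ \sum_{j\in F} |y_j|\re(\overline{t_j}\,w_j)\,.
 \]
 Thus $y$ vanishes on the support of $w$, and hence on $F$. This is (3).

 Finally, suppose that $\Arg y^{(\nu)}\to t$ with $y^{(\nu)}\in V^\circ$, and let $F$ be a nonempty flat.
 Project $y^{(\nu)}$ to $V|F$ and scale it to have length one.
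 Any accumulation point is a nonzero vector in $(V|F)^+_t$.
 So (3) implies (1).
\end{proof}

In angular coordinates, with the argument of a zero coordinate left arbitrary, this says that
\[
   \TT^E\sm\ccA(V)\ =\ \arg\bigl(V^\perp\sm\{0\}\bigr)\ +\ \bigl(-\tfrac{\pi}{2},\tfrac{\pi}{2}\bigr)^E\,.
\]
For a hyperplane, $V^\perp$ is a line, and dividing by the diagonal circle turns the cube into the zonotope
of~\cite{NSna}.

\subsection{The homotopy type}

\begin{theorem}\label{Th:homotopy}
 The map $\Arg\colon V^\circ\to\ccA(V)$ is a homotopy equivalence.
\end{theorem}

\begin{proof}
 A compact semialgebraic set is triangulable, and hence a neighborhood retract.
 So for small $\epsilon$ the open $\epsilon$-neighborhood $U$ of $\ccA(V)$ has a retraction $\varrho\colon U\to\ccA(V)$.
 The open $\epsilon$-balls about the points $\Arg y$ for $y\in V^\circ$ cover $U$.
 Let $(\chi_y)$ be a locally finite partition of unity subordinate to this cover, and set
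 \[
    \sigma(t)\ :=\ \sum_y\chi_y(t)\,y\,.
 \]
 Each $y$ with $\chi_y(t)\neq0$ lies in the convex set $V\cap\Sigma_\epsilon(t)\subset V^\circ$, and so $\sigma(t)$
 does too.

 For $y\in V^\circ$, both $y$ and $\sigma(\Arg y)$ lie in $V\cap\Sigma_\epsilon(\Arg y)$.
 The segments between them give a homotopy from $\sigma\circ\Arg$ to the identity of $V^\circ$.
 For $t\in\ccA(V)$, join $\Arg\sigma(t)$ to $t$ by moving each coordinate uniformly along the shorter arc.
 This path stays within distance less than $\epsilon$ of $\Arg\sigma(t)$, so it lies in $U$.
 Composing with $\varrho$ gives a homotopy from $\Arg\circ\,\sigma$ to the identity of $\ccA(V)$.
\end{proof}

The map $\Arg^*\colon H^*(\TT^E,\ZZ)\to H^*(V^\circ,\ZZ)$ is surjective, and its kernel is the
\demph{Orlik--Solomon ideal} $\mathcal I$, which depends only on $M$~\cite{OS}.

\begin{corollary}
 We have $H^*(\ccA(V),\ZZ)=H^*(\TT^E,\ZZ)/\mathcal I$, and $H_k(\TT^E\sm\ccA(V),\ZZ)$ is isomorphic to the part of
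 $\mathcal I$ in degree $n-k$.
 The fundamental group of $\ccA(V)$ is not determined by $M$.
\end{corollary}

\begin{proof}
 The first statement is immediate, and it gives $H^*(\TT^E,\ccA(V))=\mathcal I$.
 The second follows by Poincar\'e--Lefschetz duality.
 For the third, Rybnikov~\cite{Ryb} constructed two arrangements with the same matroid whose complements have
 different fundamental groups.
\end{proof}

\section{The coamoeba of a linear space}\label{S:linear}

\subsection{Equations and inequalities}

Let $K$ be a Laman circuit.
The real vector space $V|K$ has dimension $2r(K)=|K|$, so the forms $q^t_j$ for $j\in K$ have a determinant
$\Delta_K(t)$, well-defined up to a constant.
If $P_I$ are the Pl\"ucker coordinates of $V|K$, then Laplace expansion shows that $\Delta_K$ is a constant multiple of
\[
   \sum_{I\subset K,\ |I|=r(K)} {\rm sign}(I,K\sm I)\; P_I\,\overline{P_{K\sm I}}\;
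     \prod_{j\in I}\overline{t_j}\prod_{j\in K\sm I}t_j\,.
\]

\begin{theorem}\label{Th:equations}
 A point $t\in\TT^E$ lies in $\{\pm1\}^E\cdot\ccA(V)$ if and only if $\Delta_K(t)=0$ for every Laman circuit $K$.
\end{theorem}

\begin{proof}
 If $t=\Arg y$, then the forms $q^t_j$ for $j\in K$ vanish at the nonzero image of $y$ in $V|K$.
 Thus $\Delta_K$ vanishes on $\ccA(V)$.
 Changing the sign of a coordinate at most changes the sign of $\Delta_K$.

 Conversely, suppose that all $\Delta_K(t)$ vanish.
 Then any linearly independent set of the forms $q^t_j$ is independent in $M'$.
 So for each nonempty flat $F$ the forms indexed by $F$ have rank at most $2r(F)-1$, and $(V|F)_t\neq\{0\}$.
 Starting with $F_0=E$, choose a nonzero $y^{i}\in(V|F_{i-1})_t$, let $F_i\subsetneq F_{i-1}$ be its zero set, and
 continue until this is empty.
 This gives a flag $\calF$ and a point $(y^1,\dotsc,y^k)\in V_\calF^\circ$ whose argument agrees with $t$ up to signs.
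 Now apply Proposition~\ref{P:flags}.
\end{proof}

We turn to the signs.
For each nonempty flat $F$, choose vectors $a_j$ for $j\in F$ in a Hermitian space so that
$V|F=\{z\mid\sum_j z_ja_j=0\}$.
For $\emptyset\neq S\subset F$, form the real symmetric matrix
\[
   G^F_S(t)\ :=\ \bigl(\,\re\langle t_ja_j\,,\,t_ka_k\rangle\ \big|\ j,k\in S\,\bigr)\,.
\]
Write $\adj G>0$ when all entries of the adjugate of $G$ are positive.
(The adjugate of a $1\times 1$ matrix is $1$.)

\begin{theorem}\label{Th:formula}
 We have
 \[
   \ccA(V)\ =\ \bigcap_{F}\ \bigcup_{\emptyset\neq S\subset F}
      \bigl\{t\in\TT^E \mid \det G^F_S(t)=0\ \mbox{ and }\ \adj G^F_S(t)>0\bigr\}\,,
 \]
 the intersection over all nonempty flats $F$.
\end{theorem}

\begin{proof}
 The cone $(V|F)^+_t$ is isomorphic to the cone of nonnegative linear relations among the vectors $t_ja_j$.
 It is nonzero exactly when it has an extreme ray, that is, when for some $S$ the real relations supported on $S$ are
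 the multiples of one positive vector.
 These relations form the kernel of the positive semidefinite matrix $G^F_S(t)$.
 The adjugate of such a matrix is a positive multiple of $xx^T$ if the kernel is spanned by $x\neq 0$, and is zero if
 the kernel is larger.
 The formula now follows from Theorem~\ref{Th:alternative}.
\end{proof}

\subsection{Relation to the phase limit set}

Theorem~\ref{Th:formula} holds at every point of the torus.
A shorter description is available if we allow taking closures.
Suppose that $V$ is rigid and fix a Laman basis $I$, which has $2d-1$ elements.
For $j\in E$, define determinants of $2d$ real linear forms on $V$,
\[
   R_j(t)\ :=\ \det\bigl((q^t_i\mid i\in I),\,p^t_j\bigr)\qquad\mbox{and}\qquad
   Q_j(t)\ :=\ \det\bigl((q^t_i\mid i\in I),\,q^t_j\bigr)\,.
\]

\begin{theorem}\label{Th:rigid}
 If $V$ is rigid, then $\ccA(V)$ is the closure of
 \begin{equation}\label{Eq:Cramer}
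    \{t\in\TT^E\mid Q_j(t)=0\mbox{ and }R_j(t)R_k(t)>0\mbox{ for all }j,k\in E\}\,.
 \end{equation}
 In general, $\ccA(V)$ is the union of the strata of the flags of length $2d-\delta$ whose factors are all rigid.
 In particular, $\ccA(V)=\pls(V)$ if and only if $V$ is not rigid.
\end{theorem}

We first prove a lemma.

\begin{lemma}\label{L:maximal}
 For each $t\in\ccA(V)$ there is a flag $\calF$ with rigid factors, of length $k$ say, such that $t$ is the image of a
 point of $V_\calF^\circ$ where $\Arg$ has rank $2d-k=\dim\cA(V_\calF)$.
\end{lemma}

\begin{proof}
 Choose $\calF$ of maximal length with $t\in\cA(V_\calF)$.
 If some $(V_i)_t$ had dimension at least two, then the pointed cone $(V_i)^+_t$ would have a nonzero vector on its
 boundary.
 Its zero set $G$ would be a nonempty proper flat of $V_i$, and the $i$th component of $t$ would lie in
 $\cA(V_i/G)\times\cA(V_i|G)$.
 We could then insert $F_i\cup G$ into $\calF$.
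 So each $(V_i)_t$ is a line, and $\Arg$ has rank $2\dim V_i-1$ on $V_i^\circ$ above $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:rigid}]
 Suppose that $V$ is rigid.
 Let $y(t)\in V$ be the vector such that $\ell(y(t))=\det((q^t_i\mid i\in I),\ell)$ for every real linear form $\ell$.
 Its coordinates are $t_j(R_j(t)+\ii Q_j(t))$.
 Thus a point $t$ of~\eqref{Eq:Cramer} is the argument of $y(t)$ or of $-y(t)$.
 Conversely, as $\cA(V|I)$ has dimension $|I|$, for $y$ in a dense subset of $V^\circ$ and $t=\Arg y$ the forms $q^t_i$
 for $i\in I$ are independent.
 Then $y(t)$ is a nonzero real multiple of $y$, and $t$ lies in~\eqref{Eq:Cramer}.

 For any $V$, Lemma~\ref{L:maximal} covers $\ccA(V)$ by strata with rigid factors.
 As $\ccA(V)$ has pure dimension $\delta$, those with $2d-k=\delta$ suffice.
 They have $k\geq2$ when $V$ is not rigid.
 When $V$ is rigid, $\dim\pls(V)\leq 2d-2<\delta$.
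\end{proof}

When the coamoeba has full dimension, the strata of codimension one are exactly its walls.

\begin{theorem}\label{Th:boundary}
 Suppose that $\delta=n$.
 The boundary of $\ccA(V)$ in $\TT^E$ lies in the union of the strata of dimension $n-1$, and it meets each of them in
 a set of dimension $n-1$.
\end{theorem}

For such a stratum, $V_\calF$ has a unique Laman circuit, whose determinant is an equation for the wall.

\begin{proof}
 As $\ccA(V)$ is the closure of its interior, its boundary disconnects every small ball centered on it, and so has pure
 dimension $n-1$.
 Apply Lemma~\ref{L:maximal} to a boundary point $t$.
 The rank $2d-k$ is less than $n$, since $t$ is not an interior point.
 So the boundary lies in the strata of dimension at most $n-1$, and by purity in those of dimension $n-1$.

 Now suppose that $\cA(V_\calF)$ has dimension $n-1$.
 Then one factor $V_i$ has a coamoeba of codimension one.
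 For each $s\in\cA(V_i)$ there is a nontrivial real relation $\sum_j c_jq^s_j=0$ on $V_i$, which means that
 $(\ii c_js_j)\in V_i^\perp$.
 Let $J$ be a union of bases of the matroids of $V_{i+1},\dotsc,V_k$, which is a basis of $F_i$.
 By~\eqref{Eq:extend} for $V|F_{i-1}$, this vector extends to $w\in V^\perp$ supported on $(F_{i-1}\sm F_i)\cup J$.

 Consider the points $t\in\cA(V_\calF)$ with $i$th component $s$ such that $\re(\overline{t_j}w_j)>0$ for all $j\in J$
 with $w_j\neq0$.
 They form a nonempty open subset of the product of the other coamoebas, because the coordinates in $J$ are independent.
 Replacing each $s_j$ by $s_je^{\ii\epsilon c_j}$ for small $\epsilon>0$ gives a point outside $\ccA(V)$, by
 Theorem~\ref{Th:alternative}.
 So all these $t$ lie on the boundary.
 Letting $s$ vary gives the dimension $n-1$.
\end{proof}

\subsection{Volume}

Fix a partition $E=P_1\sqcup\dotsb\sqcup P_k$ with $\delta=\sum_i(2r(P_i)-1)$, and write $[k]:=\{1,\dotsc,k\}$.
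For $J\subset[k]$, set
\[
  c(J)\ :=\ \sum_{i\in J}r(P_i)+r\Bigl(\,\bigcup_{i\notin J}P_i\Bigr)-d
  \qquad\mbox{and}\qquad
  \rho(J)\ :=\ \min_{J'\subset J}\bigl(|J\sm J'|+2c(J')\bigr)\,,
\]
and define
\[
   N(M)\ :=\ \sum_{J\subset[k]}(-1)^{\rho([k])-\rho(J)}\,.
\]
The next theorem shows that this does not depend on the partition.
When $\delta=n$ we may use the partition into singletons.
Then $c$ is the rank function of the dual matroid $M^*$, and $N(M)$ is the value at $(0,2)$ of the Tutte polynomial of
the matroid union $M^*\vee M^*$.

\begin{theorem}\label{Th:volume}
 For general $t\in\cA(V)$, exactly $N(M)$ points of $\{\pm1\}^E\cdot t$ lie in $\cA(V)$.
 If $|I|=\delta$, then the projection of $\cA(V)$ to $\TT^I$, counted with multiplicity, has volume $N(M)\pi^\delta$
 when $I$ is a Laman basis and volume zero otherwise.
 In particular, a full-dimensional coamoeba has volume $N(M)\pi^n$.
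\end{theorem}

\begin{proof}
 Let $W:=\bigoplus_i V|P_i$, which contains $V$.
 Its coamoeba contains $\cA(V)$ and has dimension at most $2\dim W-k=\delta$, and hence exactly $\delta$.
 Thus for $y=(y^1,\dotsc,y^k)\in W^\circ$ outside a proper real algebraic subset, $t=\Arg y$ has
 $W_t=\bigoplus_i\RR y^i$.
 Then $V_t$ is the space of real linear relations among the images of $y^1,\dotsc,y^k$ in the quotient of $W$ by $V$.

 Let $L_i$ be the image of $V|P_i$ in that quotient.
 The sum of the $L_i$ for $i\in J$ has complex dimension $c(J)$.
 By Rado's theorem~\cite{Rado}, generic vectors chosen from real subspaces $L_i$ for $i\in J$ have rank
 $\min_{J'\subset J}(|J\sm J'|+\dim_\RR\sum_{i\in J'}L_i)$, which here is $\rho(J)$.
 The exceptional $y$ form a proper real algebraic subset of $W^\circ$ that is stable under scaling each $y^i$ by a
 positive number.
 Its image under $\Arg$ therefore has dimension less than $2\dim W-k=\delta$, and a general $t\in\cA(V)$ avoids it.

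 For such $t$, the points of $\{\pm1\}^E\cdot t$ in $\cA(V)$ correspond to the regions cut out in $V_t$ by the $k$
 hyperplanes where a coefficient of the relation vanishes.
 By Zaslavsky's theorem~\cite{Zas}, the number of regions is the sum of $(-1)^{|S|-{\rm codim}\,S}$ over all
 $S\subset[k]$, where ${\rm codim}\,S$ is the codimension of the intersection of the hyperplanes indexed by $S$.
 For $S=[k]\sm J$ that intersection has dimension $|J|-\rho(J)$, so the sum is $N(M)$.

 Let $I$ be a Laman basis.
 For $\tau\in\TT^I$, let $V^\tau\subset V$ be the common kernel of the forms $q^\tau_i$ for $i\in I$.
 The $\tau$ for which $V^\tau$ has dimension $2d-\delta$ and meets $V^\circ$ form a nonempty Zariski open set, and so a
 set of full measure.
 For such $\tau$, choose $y\in V^\tau\cap V^\circ$ and set $t:=\Arg y$.
 Then $V_t\subset V^\tau$ has dimension at least $2d-\delta$, so the two are equal.
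 Thus the points of $\cA(V)$ above $\{\pm1\}^I\cdot\tau$ are its points in $\{\pm1\}^E\cdot t$.
 For almost all $\tau$ there are $N(M)$ of them, and $\TT^I/\{\pm1\}^I$ has volume $\pi^\delta$.
 If $I$ is not a Laman basis, then the projection has dimension less than $\delta$.
\end{proof}

\begin{example}
 A rigid space has $k=1$ and $N(M)=2$, which recovers the volume in~\cite{NiP} after dividing by the diagonal circle.
 If $M$ is uniform and $n\leq 2d-1$, then $\rho(J)=\min\{|J|,2n-2d\}$, and the coamoeba has volume
 $2\pi^n\sum_{i<2d-n}\binom{n-1}{i}$.
 For the graph $K_{2,3}$ in Example~\ref{Ex:graph}, we have $\rho(J)=\min\{|J|,4\}$ and $N(M)=12$.
 So uniformly random directions for its six edges are realizable with probability $12/2^6=3/16$.\hfill$\diamond$
\end{example}

\subsection{Polyhedral coamoebas}

A subset of $\TT^E$ is \demph{polyhedral} if it is the image of a finite union of polytopes in the universal cover.
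A matroid is \demph{series-parallel} if each of its components is built from one element by series and parallel
extensions.
This holds if and only if it has no minor $U_{2,4}$ or $M(K_4)$~\cite{Bry}.

\begin{theorem}\label{Th:polyhedral}
 The closed coamoeba of $V$ is polyhedral if and only if $M$ is series-parallel.
\end{theorem}

\begin{proof}
 Suppose that $\ccA(V)$ is polyhedral.
 Then so is its projection $\ccA(V|S)$.
 If $J$ is an independent flat, then
 \[
    \ccA(V/J)\ =\ \{s\in\TT^{E\sm J}\mid \TT^J\times\{s\}\subset\ccA(V)\}\,.
 \]
 One inclusion is Proposition~\ref{P:flags}.
 For the other, let $s\notin\ccA(V/J)$, extend the vector from Theorem~\ref{Th:alternative}(2) to $w\in V^\perp$, and
 take $t_j=\Arg w_j$ for those $j\in J$ with $w_j\neq0$.
 By linear quantifier elimination, $\ccA(V/J)$ is polyhedral.
 So every loopless minor of $M$ is the matroid of a space with polyhedral closed coamoeba.

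 A space with matroid $U_{2,4}$ or $M(K_4)$ has $n=2d>\delta$.
 If its closed coamoeba were polyhedral, then a nontrivial real combination $\sum_j c_j\arg y_j$ would be constant on
 an open set, and so $\sum_j c_j\,dy_j/y_j=0$.
 This is impossible, as these forms have distinct poles.
 Hence $M$ is series-parallel.

 For the converse we use induction on $n$.
 A series-parallel matroid without loops has a coloop, a parallel pair, or a series pair.
 A coloop multiplies the closed coamoeba by $\TT$, and a parallel element repeats a coordinate up to rotation.
 Let $\{j,k\}$ be a series pair that is not parallel.
 After scaling coordinates, $V$ is the preimage under $y_e=y_j+y_k$ of a space $V'\simeq V/\{k\}$.
 Let $H\subset\CC^3$ be the plane with this equation.
 A dense subset of $V^\circ$ is the fiber product of $(V')^\circ$ and $H^\circ$ over $y_e$.
 As both are stable under $\CC^\times$, the set $\ccA(V)$ is a projection of the fiber product of $\ccA(V')$ and
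 $\ccA(H)$ over $t_e$.
 The first is polyhedral by induction, and the second by Theorem~\ref{Th:alternative}.
\end{proof}

\section{Argument fibers of discriminants}\label{S:discriminant}

Let $A\subset\ZZ^m$ be a multiset of $m+d$ vectors that generate $\ZZ^m$ and lie on an affine hyperplane, and let
$B\subset\ZZ^d$ be a Gale dual.
Thus $\sum_{b\in B}b=0$, and the affine dependencies of $A$ are the vectors $(\langle b,v\rangle\mid b\in B)$ for
$v\in\RR^d$.
In this section $\langle\ ,\ \rangle$ is the standard bilinear form.
The \demph{reduced discriminant} $D_B\subset(\CC^\times)^d$ is the closure of the image of
\[
   \psi\ \colon\ \PP^{d-1}\dashrightarrow(\CC^\times)^d\,,\qquad
   \psi(y)\ :=\ \prod_{b\in B}\langle b,y\rangle^{b}\,.
\]
We assume that $d\geq3$ and that $A$ is \demph{nondefective}, meaning that $D_B$ is a hypersurface.
Kapranov~\cite{Kap} showed that $\psi$ is then birational onto $D_B$, with inverse the \demph{logarithmic Gauss map},
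which sends a smooth point to its normal vector in logarithmic coordinates.
The phase limit set $\pls(D_B)$ consists of the limits of arguments of sequences in $D_B$ that leave every compact set.

\begin{theorem}\label{Th:depth}
 Suppose that some fiber of $\Arg\colon D_B\to\TT^d$ has a compact connected component.
 Then for every nonzero $v\in\RR^d$, the vectors $b\in B$ with $\langle b,v\rangle>0$ span a subspace of dimension at
 least $d-1$, and those with $\langle b,v\rangle\neq0$ span $\RR^d$.
\end{theorem}

We deduce our result on the conjecture before giving the proof.

\begin{corollary}\label{C:conjecture}
 Suppose that $A$ is not the vertex set of a $(d{-}2)$-neighborly polytope, or that it has two disjoint circuits.
 Then every component of every fiber of $\Arg\colon D_B\to\TT^d$ is unbounded, and
 $\overline{\cA(D_B)}=\pls(D_B)$.
\end{corollary}

\begin{proof}
 By Farkas' Lemma, a subset of $A$ is the vertex set of a simplicial face (containing no other point of $A$) if and only
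 if it does not contain the positive part of any nonzero affine dependency.
 So in the first case some nonzero dependency has at most $d-2$ positive coefficients.
 In the second case, if $v$ and $v'$ give disjoint circuits, then $v'$ annihilates every $b$ with
 $\langle b,v\rangle\neq0$.
 In both cases Theorem~\ref{Th:depth} excludes compact components.
 Hence $\cA(D_B)\subset\pls(D_B)$, and the closed coamoeba is the union of these two sets.
\end{proof}

To prove Theorem~\ref{Th:depth}, we maximize $v$ on the fibers in logarithmic coordinates $z=x+\ii\theta$ and compute
the Hessian of the maximum in two ways.

\begin{lemma}\label{L:touch}
 Let $X\subset\CC^d$ be an analytic hypersurface and $f(z)=\langle v,x\rangle-h(\theta)$, with $v\neq0$ and $h$ smooth.
 Suppose that $f|_X$ has a local maximum at $z_0=x_0+\ii\theta_0$.
 \begin{enumerate}
  \item The Hessian of $h$ at $\theta_0$ has at most one negative eigenvalue.
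  \item The direction of $y:=-\nabla h(\theta_0)+\ii v$ is a limit of normal directions to $X$ at smooth points tending
    to $z_0$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 If the Hessian were negative definite on a plane $P\subset\RR^d$, then $f$ would be strictly plurisubharmonic on
 $z_0+P_\CC$ near $z_0$.
 The intersection of this complex plane with $X$ contains a curve through $z_0$, contradicting the maximum principle.

 For (2), take affine coordinates $(z',\zeta)$ centered at $z_0$ with $\zeta=\langle y,z-z_0\rangle$.
 Then $df=\im d\zeta$ at $z_0$, so $\im\zeta\leq0$ on the tangent cone of $X$.
 This is a complex cone~\cite{Whi}, so it lies in $\zeta=0$.
 Thus near $z_0$, $X$ is a branched cover of the $z'$-space whose branches satisfy $\zeta=o(|z'|)$.
 Choose a unit vector $a$ outside the tangent cone of the branch locus.
 For some $c>0$ and all small $s>0$, the ball of radius $cs$ about $sa$ misses the branch locus.
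 By Cauchy's estimate, the differential of a branch at $sa$ tends to zero with $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:depth}]
 Let $X\subset\CC^d$ be the preimage of $D_B$ under the exponential map.
 A fiber of $\Arg$ has finitely many components, so the compact component has a bounded open semialgebraic neighborhood
 $O\subset\RR^d$ whose boundary misses that fiber.
 Hence there is a ball $\Omega\subset\RR^d$ such that $X_0:=X\cap(O+\ii\Omega)$ is nonempty and has compact fibers over
 $\Omega$.
 The map $z\mapsto\theta$ is a submersion at each smooth point whose normal direction is not real, and such points are
 dense by Kapranov's theorem.
 Passing to a smaller ball, we may assume that all fibers are nonempty.

 Let $h(\theta)$ be the maximum of $\langle v,x\rangle$ on the fiber of $X_0$ over $\theta$.
 The points where it is attained form a bounded subanalytic set.
 By definable choice and analytic cell decomposition~\cite{vdDM}, after shrinking $\Omega$ it is attained at a point
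 $z(\theta)$ that depends analytically on $\theta$.
 Set
 \[
    f(z)\ :=\ \langle v,x\rangle-h(\theta)\qquad\mbox{and}\qquad y(\theta)\ :=\ -\nabla h(\theta)+\ii v\,.
 \]
 Then $f\leq0$ on $X_0$ and $f(z(\theta))=0$.
 By Lemma~\ref{L:touch}(2) and Kapranov's theorem, the pair $(y(\theta),e^{z(\theta)})$ lies in the closure
 $Z\subset\PP^{d-1}\times(\CC^\times)^d$ of the graph of $\psi$.

 Shrinking again, we may assume that $B_0:=\{b\in B\mid\langle b,y(\theta)\rangle=0\}$ does not depend on $\theta$.
 Let $L\subset\RR^d$ be its orthogonal complement and $\pr\colon\CC^d\to L_\CC$ the complexified orthogonal projection.
 As $v$ and $\nabla h$ lie in $L$, the function $f$ factors through $\pr$, and we also write $f$ for the induced
 function.
 Fix $\theta_1\in\Omega$ and set $y_1:=y(\theta_1)$.
 The branches of $\pr\circ\log\psi$ differ by elements of the lattice $2\pi\ii\pr(\ZZ^d)$, and each extends
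 holomorphically to a neighborhood of $y_1$ in $\CC^d$, as
 \[
    \Psi(\eta)\ =\ \sum_{b\notin B_0}\pr(b)\log\langle b,\eta\rangle\ +\ \mbox{constant}\,.
 \]
 This is homogeneous of degree zero.
 By continuity, one branch satisfies $\Psi(y(\theta))=\pr z(\theta)$ for $\theta$ near $\theta_1$.
 The differential of $\Psi|_{L_\CC}$ at $y_1$ is the symmetric operator
 $H=\sum_{b\notin B_0}\pr(b)\pr(b)^T/\langle b,y_1\rangle$.
 Differentiating $\im\Psi(y(\theta))=\pr\theta$ along $L$ shows that $\Hess h|_L$ is invertible, with inverse
 \begin{equation}\label{Eq:Q}
    Q\ :=\ -\im H\ =\ \sum_{b\notin B_0}\frac{\langle b,v\rangle}{|\langle b,y_1\rangle|^2}\,\pr(b)\pr(b)^T\,.
 \end{equation}
 By Lemma~\ref{L:touch}(1), the nondegenerate form $Q$ on $L$ has at most one negative eigenvalue.
 If $B_0$ is empty, the theorem follows.
 Indeed, $Q\leq0$ on the common kernel of the $b$ with $\langle b,v\rangle>0$, which therefore has dimension at most
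 one, and the common kernel of the $b$ with $\langle b,v\rangle\neq0$ lies in the kernel of $Q$.

 Suppose then that $B_0$ is not empty; we derive a contradiction.
 The Hermitian form of $Q$ vanishes on $\ker H$, so this kernel has dimension at most one.
 By homogeneity it is $\CC y_1$, and the image of $H$ is the annihilator of $y_1$ in $L_\CC$.
 This does not contain $v$, as $\im\langle y(\theta),v\rangle=|v|^2$.
 Let $L'$ be a complement to $\CC y_1$ in $L_\CC$.

 Let $\varphi$ be the quotient map of $(\CC^\times)^d$ by the subtorus spanned by $B_0$.
 Then $\varphi\circ\psi$ is regular at $y_1$, and the closure $D'$ of the image of $\PP(L_\CC)$ is a proper subvariety of
 the quotient torus.
 If $\varphi(D_B)$ were contained in $D'$, then the hypersurface $D_B$ would be stable under the subtorus, and its
 logarithmic Gauss map would not be dominant.
 As $Z$ is irreducible, there is therefore a holomorphic arc $\eta(s)$ with $\eta(0)=y_1$ such that, for $s\neq0$, no
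 $\langle b,\eta(s)\rangle$ vanishes,
 \begin{equation}\label{Eq:arc}
    \varphi(\psi(\eta(s)))\ \notin\ D'\,,\qquad\mbox{and}\qquad \lim_{s\to0}\psi(\eta(s))\ =\ e^{z(\theta_1)}\,.
 \end{equation}
 Adding $\xi\in L'$ to $\eta(s)$ does not change the factors of $\psi$ indexed by $B_0$.
 So $\psi(\eta(s)+\xi)$ is holomorphic near $(s,\xi)=(0,0)$, and it lifts to a map into $X_0$ sending $(0,0)$ to
 $z(\theta_1)$.
 Consequently $f(\Psi(\eta(s)+\xi))\leq0$ for all small $s$ and $\xi$.

 By the implicit function theorem, the equation
 \begin{equation}\label{Eq:IFT}
    \Psi(\eta(s)+\xi)\ =\ \Psi(y_1+\xi')+\zeta v
 \end{equation}
 defines $(\xi,\zeta)\in L'\times\CC$ as a holomorphic function of small $(s,\xi')\in\CC\times L'$, with $\xi=\xi'$ and
 $\zeta=0$ when $s=0$.
 If $y_1+\xi'$ is proportional to $y(\theta)$ for some $\theta$ near $\theta_1$, then the right side is
 $\pr z(\theta)+\zeta v$, where $f$ has the value $\im(\langle y(\theta),v\rangle\zeta)+O(|\zeta|^2)$.
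 This is never positive, so the open mapping theorem forces $\zeta(s,\xi')=0$ for all $s$.
 As $\Hess h|_L$ is invertible, the vectors $y(\theta)$ fill an open subset of $L+\ii v$, which is a set of uniqueness
 for holomorphic functions on $L_\CC$.
 Hence $\zeta$ vanishes identically.
 For small $s\neq0$, the map $\xi'\mapsto\xi$ is close to the identity, and so it takes the value $0$.
 Then~\eqref{Eq:IFT} gives $\varphi(\psi(\eta(s)))\in D'$, contradicting~\eqref{Eq:arc}.
\end{proof}

We close by showing that compact components do occur.

\begin{example}\label{Ex:compact}
 Write $y=(y',1)$ with $y'\in\CC^{d-1}$, and set $\kappa:=\langle y',y'\rangle$.
 For rational $\epsilon>0$, let $\mu_c\in\QQ$ be the nonzero coefficients of half the square of the discrete Laplacian
 with step $\epsilon$ at the origin of $\RR^{d-1}$, indexed by vectors $c=(c',1)$ with $c'\in\epsilon\ZZ^{d-1}$.
 As this operator kills affine functions, $\sum_c\mu_cc=0$.
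 Let $B$ consist of the vectors $\mu_cc$, and use the lattice they generate in place of $\ZZ^d$.
 Up to a constant, $\log\psi$ is the gradient of
 \[
    \Phi_\epsilon(y)\ :=\ \sum_c\mu_c\,\langle c,y\rangle\log\langle c,y\rangle\,,
 \]
 which is homogeneous of degree one.
 The fourth derivative of $(1+s)\log(1+s)$ at $0$ is $2$, so $\Phi_\epsilon(y',1)\to\kappa^2$ locally uniformly as
 $\epsilon\to0$.
 By Euler's relation, the gradient tends to $g(y'):=(4\kappa y',-3\kappa^2)$.

 Let $\omega:=e^{2\pi\ii/3}$ and let $S\subset\RR^{d-1}$ be the unit sphere.
 For $u\in S$ we have $g(\omega u)=(4u,-3\omega)$, so $\im g$ is constant on $\omega S$.
 There the Jacobian of $4\kappa y'$ has the nonzero eigenvalues $4\kappa$ and $12\kappa$.
 So the image of $dg$ is the hyperplane normal to $(\omega u,1)$, which is not a real direction, and $\im g$ is a
 submersion.
 Its fibers there have dimension $d-2$, so $\omega S$ is a component of one of them.
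 A compact component along which a map is a submersion persists under small perturbations of the map and of the value.
 Thus for small $\epsilon$, $D_B$ is a hypersurface, and over an open subset of $\TT^d$ every fiber of $\Arg\circ\,\psi$
 has a sphere as a component.

 When $d=3$, the map $\psi$ is an isomorphism away from finitely many curves in its source and in $D_B$, whose arguments
 form a set of dimension at most two.
 So over a nonempty open set, the fibers of $\Arg\colon D_B\to\TT^3$ have a circle as a component.
 This does not contradict the conjecture, as those fibers may have other components that are
 unbounded.\hfill$\diamond$
\end{example}

\begin{thebibliography}{99}

\bibitem{BF} A.~Berget and A.~Fink, \emph{The external activity complex of a pair of matroids}, arXiv:2412.11759.

\bibitem{Bry} T.~Brylawski, \emph{A combinatorial model for series-parallel networks}, Trans. Amer. Math. Soc.
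 \textbf{154} (1971).

\bibitem{DEPRY} J.~Draisma, S.~Eggleston, R.~Pendavingh, J.~Rau, and C.~H. Yuen, \emph{The amoeba dimension of a linear
 space}, arXiv:2303.13143.

\bibitem{vdDM} L.~van den Dries and C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J.
 \textbf{84} (1996).

\bibitem{FJ} J.~Forsg{\aa}rd and P.~Johansson, \emph{On the order map for hypersurface coamoebas}, arXiv:1205.2014.

\bibitem{GG} A.~P. Goucha and J.~Gouveia, \emph{The phase rank of a matrix}, preprint, 2021.

\bibitem{Kap} M.~Kapranov, \emph{A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss
 map}, Math. Ann. \textbf{290} (1991).

\bibitem{KZ} G.~Kerr and I.~Zharkov, \emph{Phase tropical hypersurfaces}, Geom. Topol. \textbf{22} (2018).

\bibitem{MN} F.~Madani and M.~Nisse, \emph{Analytic varieties with finite volume amoebas are algebraic}, arXiv:1108.1444.

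\bibitem{Mar} J.~L. Martin, \emph{Geometry of graph varieties}, Trans. Amer. Math. Soc. \textbf{355} (2003).

\bibitem{Mik} G.~Mikhalkin, \emph{Amoebas of half-dimensional varieties}, arXiv:1412.4658.

\bibitem{NP} L.~Nilsson and M.~Passare, \emph{Discriminant coamoebas in dimension two}, J. Commut. Algebra \textbf{2}
 (2010).

\bibitem{Nis} M.~Nisse, \emph{The topology of the amoeba map and maximal volume}, arXiv:2611.02496.

\bibitem{NiP} M.~Nisse and M.~Passare, \emph{Amoebas and coamoebas of linear spaces}, arXiv:1205.2808.

\bibitem{NS13} M.~Nisse and F.~Sottile, \emph{The phase limit set of a variety}, Algebra Number Theory \textbf{7} (2013).

\bibitem{NSna} M.~Nisse and F.~Sottile, \emph{Non-Archimedean coamoebae}, arXiv:1110.1033.

\bibitem{NS22} M.~Nisse and F.~Sottile, \emph{Describing amoebas}, Pacific J. Math. \textbf{317} (2022).

\bibitem{NS24} M.~Nisse and F.~Sottile, \emph{Phase limit sets of linear spaces and discriminants}, arXiv:2411.19018.

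\bibitem{OS} P.~Orlik and L.~Solomon, \emph{Combinatorics and topology of complements of hyperplanes}, Invent. Math.
 \textbf{56} (1980).

\bibitem{PS} M.~Passare and F.~Sottile, \emph{Discriminant coamoebas through homology}, arXiv:1201.6649.

\bibitem{Rado} R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. \textbf{13} (1942).

\bibitem{Ryb} G.~Rybnikov, \emph{On the fundamental group of the complement of a complex hyperplane arrangement}, Funct.
 Anal. Appl. \textbf{45} (2011).

\bibitem{Sin} D.~Sinha, \emph{Manifold-theoretic compactifications of configuration spaces}, Selecta Math. \textbf{10}
 (2004).

\bibitem{Wen} J.~G. Wendel, \emph{A problem in geometric probability}, Math. Scand. \textbf{11} (1962).

\bibitem{Whi} H.~Whitney, \emph{Tangents to an analytic variety}, Ann. of Math. \textbf{81} (1965).

\bibitem{Zas} T.~Zaslavsky, \emph{Facing up to arrangements}, Mem. Amer. Math. Soc. \textbf{154} (1975).

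\end{thebibliography}

\end{document}
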